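\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SG}{\mathfrak{S}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ver}{Ver}

\title[Albanese morphisms of mixed quotients]{Albanese morphisms of mixed quotients of arbitrary products}
\author{Claude}
\date{Autonomous unpublished manuscript}

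\begin{document}

\begin{abstract}
Let $X$ be the quotient of a product of smooth complex projective varieties by a finite group that may permute the factors. We determine the Albanese variety of $X$, its Albanese dimension and the Stein factorization of its Albanese morphism. This extends a theorem of Pignatelli from the square of a curve to any number of factors of any dimension.

The main tool is a structure theorem for an arbitrary morphism from a product to an Abelian variety. Its Stein factorization carries an action of an Abelian variety whose space of orbits is birationally a product.

For products of curves the answer depends only on genera and finite groups, and holds in every characteristic. Over $\CC$ it covers all finite groups of automorphisms of all products of curves.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Since the work of Catanese \cite{Ca00}, many varieties of general type have been constructed by dividing a product of curves by a finite group. See \cite{BCGP12,FP15,CF18} for surfaces and \cite{FG16,Gl17} for threefolds. When such a variety is irregular, one of the first things to understand is its Albanese morphism.

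For quotients $(C\times C)/G$ by a group exchanging the factors, the case of irregularity one was studied in \cite{CP09,FP15,CF18} under freeness assumptions, and the general case was settled by Pignatelli \cite{Pi20}. Assume, as one may, that the index two subgroup $G^0$ preserving the factors acts faithfully on $C$. He finds a subgroup $K\subset G^0$ such that the Albanese variety is isogenous to $J(C/G^0)$ with kernel $G^0/K$, and he proves that the Albanese morphism has degree $|K|$ if the irregularity is at least $2$. In another direction, the Albanese morphism of a quotient of an Abelian variety is described in \cite[Theorem 7.13]{Ue75} and, more explicitly for free actions, in \cite{BDN24}.

Here we allow any number of factors, of any dimension, permuted in any way. We assume neither freeness nor faithfulness on the factors, and we do not restrict the irregularity.

Let $G$ be a finite group acting on a product $P$ and permuting its factors, and set $X=P/G$. Grouping the factors into orbits, write $P=\prod_j Y_j^{n_j}$. Let $H_j\subset \Aut(Y_j)$ be the image of the stabilizer of one factor $Y_j$, and set
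\[
B_j=Y_j/H_j,\qquad H=\prod_j H_j,\qquad W=\prod_j H_j\wr\SG_{n_j}.
\]
Then $G$ is a subgroup of $W$, and there is a transfer homomorphism $G\to H/[H,H]$. By the \emph{degree} of the Albanese morphism $\alpha_X$ we mean the degree, onto its image, of the finite part of its Stein factorization. We begin with a simplified form of the result for curves, Theorem \ref{curves}.

\begin{introtheorem}\label{introcurves}
Assume that the $Y_j$ are curves over an algebraically closed field, and let $q_j$ be the genus of $B_j$. Let $K\subset H$ be generated by $[H,H]$, by the elements of the groups $H_j$ having a fixed point on $Y_j$, and by the transfers of the elements of $G$.

Then there is an \'etale isogeny $\Alb(X)\to\prod_j J(B_j)$ with kernel $H/K$, and the Albanese dimension of $X$ is $\sum_j\min\{n_j,q_j\}$. If $q_j\ge n_j$ for all $j$, then
\[
\deg\alpha_X=\frac{|K|}{|G|}\prod_j n_j!\,|H_j|^{n_j-1}.
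\]
If $q_j<n_j$ for all $j$, then $\alpha_X$ is surjective with connected fibres.
\end{introtheorem}

Theorem \ref{curves} also gives the degree in the remaining cases. The theorem of \cite{Pi20} is the case of a single orbit of length $2$ over $\CC$, see Remark \ref{recover}. When some factor is elliptic there may be automorphisms that do not permute the factors. Proposition \ref{allgroups} covers these too, for groups of order invertible in the ground field.

The main result is Theorem \ref{main}, which treats factors of any dimension. It may be summarized as follows.

\begin{introtheorem}\label{intromain}
Let the $Y_j$ be smooth complex projective varieties. There are an explicit subgroup $K\subset H$ and explicit normal subgroups $N\subset G_K$ of $W$, with $G\subset G_K$, having the following properties.
\begin{enumerate}
\item There is an isogeny $\Alb(X)\to\prod_j\Alb(B_j)$ with kernel $H/K$. The morphism $\alpha_X$ factors through the induced \'etale cover of $\prod_j\Sym^{n_j}B_j$, which is $P/G_K$.
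\item For an Abelian subvariety $L\subset\Alb(B_j)$, let $d_j(L)$ be the dimension of the image of $B_j$ in $\Alb(B_j)/L$. Then
\[
\dim\alpha_X(X)=\sum_j\min_L\big(\dim L+n_jd_j(L)\big).
\]
\item $\deg\alpha_X=[G_K:GN]\cdot\prod_j\deg\alpha_{\Sym^{n_j}B_j}$.
\end{enumerate}
\end{introtheorem}

The last product depends only on the $B_j$ and the $n_j$. It is $1$ for curves, but it cannot be dropped in general: if $B$ is a product of two curves of genus at least $n$, then $\deg\alpha_{\Sym^nB}=n!$. Proposition \ref{kernel} reduces it to the degree of a generically finite sum map.

From \cite{Pi20} we take the idea of factoring $\alpha_X$ through a \emph{further quotient} that is \'etale over a symmetric product. The new difficulty is that $\alpha_X$ may be neither generically finite nor surjective, so that one has to understand how $W$ permutes the components of the fibres. This is done by Theorem \ref{sums}, whose main assertion is the following.

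\begin{introtheorem}\label{introsums}
Let $f_i\colon Y_i\to A$ be morphisms from smooth complex projective varieties to an Abelian variety, and let $\prod Y_i\to S\to A$ be the Stein factorization of their sum. There is an Abelian subvariety $L\subset A$ such that an Abelian variety isogenous to $L$ acts on $S$, with space of orbits birational to the product of the Stein factorizations of the maps $Y_i\to A/L$.
\end{introtheorem}

The part of Theorem \ref{sums} that concerns only the dimension of the image is essentially known. It goes back to Barth \cite{Ba68}, Prasad \cite{Pr93} and Debarre \cite{De95}; see also \cite[Lemma 4.1]{JL23}. When $L=A$ one gets connectedness of the fibres up to isogeny, a statement of the kind proved in \cite{De95} under a nondegeneracy hypothesis. Theorem \ref{introsums} describes the Stein factorization with no such hypothesis. Its proof is analytic, so for factors of higher dimension we determine $N$ and the Albanese dimension only over $\CC$. For dimensions of sums in positive characteristic see \cite{DM25}.

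Section \ref{Applications} contains some applications. For instance, let $G$ permute $n$ factors transitively, and let $q$ and $d$ be the irregularity and the Albanese dimension of $B_1$. Then $\alpha_X$ is surjective with connected fibres as soon as $n\ge q-d+2$, and this bound is optimal whenever $q>d\geq 1$. For the sum map $Y^n\to\Alb(Y)$ with $n$ large, connectedness of the fibres was shown by Rovinsky \cite{Ro96}.

\subsubsection*{Notation and conventions}
Varieties are irreducible and projective over an algebraically closed field $k$, and curves are smooth. In Sections \ref{Sums} and \ref{Albanese} we take $k=\CC$.

The Albanese morphism of $Z$, defined up to translation, is $\alpha_Z\colon Z\to\Alb(Z)$, and $q(Z)=\dim\Alb(Z)$. An automorphism $h$ of $Z$ induces a group automorphism $h_*$ of $\Alb(Z)$.

A \emph{fibration} is a morphism $\phi$ of normal varieties with $\phi_*\OO=\OO$. The Stein factorization $Z\to S\to A$ of a morphism $f$ from a normal variety consists of a fibration followed by a finite map, and $\deg f$ is the degree of $S\to f(Z)$. Over $\CC$ this is the number of connected components of the fibre over a general point of $f(Z)$.

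An element $w=(h_1,\dots,h_n;\sigma)$ of the wreath product $\Aut(Y)\wr\SG_n$ acts on $Y^n$ by $(wy)_{\sigma(i)}=h_iy_i$.

\section{Mixed quotients}\label{Mixed}

In this section we put the action in normal form and compute the Albanese variety.

\begin{definition}
Let $P$ be a finite product of smooth varieties of positive dimension. An automorphism of $P$ \emph{permutes the factors} if it is given by a permutation $\sigma$ and, for each $i$, an isomorphism from the $i$-th factor to the $\sigma(i)$-th. A \emph{mixed action} is a finite group $G$ of such automorphisms, and $X=P/G$ is a \emph{mixed quotient}. Contrary to the usual convention, we allow all the permutations to be trivial.
\end{definition}

Let $n_1,\dots,n_m$ be the lengths of the orbits of $G$ on the set of factors. Choose a factor $Y_j$ in the $j$-th orbit. Let $G^j\subset G$ be its stabilizer and $H_j$ the image of $G^j$ in $\Aut(Y_j)$. Set
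\[
B_j=Y_j/H_j,\qquad W_j=H_j\wr\SG_{n_j},\qquad H=\prod H_j,\qquad W=\prod W_j.
\]
The next lemma is the standard embedding in a wreath product. Compare \cite[Proposition 3.16]{Ca00} and \cite{Gl17}.

\begin{lemma}\label{normalform}
One can identify $P$ with $\prod Y_j^{n_j}$, with coordinates $y_{ji}$, in such a way that $G\subset W$ and that for all $j,i$ some $g\in G$ satisfies $(gy)_{ji}=y_{j1}$.
\end{lemma}

\begin{proof}
Fix $j$ and number the factors of the $j$-th orbit starting with $Y_j$. Choose $g_i\in G$ carrying the first factor to the $i$-th, with $g_1=1$, and use it to identify these two factors. If $g\in G$ induces the permutation $\sigma$, then its isomorphism from the $i$-th factor to the $\sigma(i)$-th becomes the automorphism of $Y_j$ induced by $g_{\sigma(i)}^{-1}gg_i\in G^j$. This lies in $H_j$. The elements $g_i$ have the last required property.
\end{proof}

Thus $X$ has a finite morphism onto $P/W=\prod\Sym^{n_j}B_j$. The maps $(h_1,\dots,h_{n_j};\sigma)\mapsto h_1\cdots h_{n_j}$ define a surjective homomorphism
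\[
\Ver\colon W\longrightarrow H/[H,H].
\]
By the proof above, the $j$-th component of $\Ver|_G$ is induced by the classical transfer from $G$ to $G^j$. We call $\Ver(g)$ the \emph{transfer} of $g$.

Consider the Abelian variety
\[
M_j=\Alb(Y_j)\Big/\sum_{h\in H_j}(h_*-1)\Alb(Y_j)
\]
and the morphism $a_j\colon Y_j\to M_j$ induced by $\alpha_{Y_j}$. The kernel of $\Alb(Y_j)\to M_j$ is an Abelian subvariety. Since every $h_*$ is trivial on $M_j$, there is a homomorphism $t_j\colon H_j\to M_j$ with
\[
a_j(hy)=a_j(y)+t_j(h).
\]
Define $s_j\colon Y_j^{n_j}\to M_j$ and $v_j\colon W_j\to M_j$ by
\[
s_j(y_1,\dots,y_{n_j})=\sum_i a_j(y_i),\qquad v_j(h_1,\dots,h_{n_j};\sigma)=\sum_i t_j(h_i).
\]
Taking products over $j$, we get an Abelian variety $M$ and maps $t\colon H\to M$, $s\colon P\to M$ and $v=t\circ\Ver\colon W\to M$. They satisfy
\begin{equation}\label{equivariance}
s(wy)=s(y)+v(w)\qquad\text{for all } w\in W.
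\end{equation}

\begin{proposition}\label{albvar}
Let $\Gamma$ be a group with $G\subset\Gamma\subset W$. The morphism $P/\Gamma\to M/v(\Gamma)$ induced by $s$ is universal among rational maps from $P/\Gamma$ to Abelian varieties. In particular it is the Albanese morphism of $P/\Gamma$, and it induces that of any resolution of $P/\Gamma$.
\end{proposition}

\begin{proof}
A rational map from a smooth variety to an Abelian variety $A$ is a morphism \cite[Theorem 3.1]{MiAV}. So rational maps from $P/\Gamma$ to $A$ correspond to $\Gamma$-invariant morphisms $\psi\colon P\to A$. Since the Albanese variety commutes with products,
\[
\psi(y)=c+\sum_{j,i}\lambda_{ji}\big(\alpha_{Y_j}(y_{ji})\big)
\]
for a constant $c$ and unique homomorphisms $\lambda_{ji}\colon\Alb(Y_j)\to A$.

If $g\in G$ has component $(h_1,\dots,h_{n_j};\sigma)$ in $W_j$, then $\psi\circ g=\psi$ gives $\lambda_{ji}=\lambda_{j\sigma(i)}\circ h_{i*}$. The elements provided by Lemma \ref{normalform} give $\lambda_{ji}=\lambda_{j1}$. The elements of $G^j$ give $\lambda_{j1}\circ h_*=\lambda_{j1}$ for all $h\in H_j$. Hence $\psi=c+\lambda\circ s$ for a unique homomorphism $\lambda\colon M\to A$. By \eqref{equivariance}, a map of this form is $\Gamma$-invariant if and only if $\lambda$ vanishes on $v(\Gamma)$.
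\end{proof}

Applying this to $H_j$ and to $W_j$, we find $\Alb(B_j)=\Alb(\Sym^{n_j}B_j)=M_j/t_j(H_j)$. A resolution of $X$ is a fibration, so it changes neither the Albanese variety nor the finite part of the Stein factorization of $\alpha_X$. We therefore work with $X$ itself.

\section{Further quotients}\label{Further}

We now introduce two groups between $G$ and $W$. The first, $G_K$, governs the Albanese variety. The second, $GN$, governs the Stein factorization.

\begin{definition}\label{defK}
Set $K=t^{-1}(v(G))\subset H$ and $G_K=v^{-1}(v(G))\subset W$.
\end{definition}

So $K$ is generated by $\ker t$, which contains $[H,H]$, and by representatives of the transfers of the elements of $G$. Both subgroups are normal, and
\[
W/G_K\cong t(H)/v(G)\cong H/K.
\]

\begin{proposition}\label{cartesian}
We have $\Alb(X)=\Alb(P/G_K)=M/v(G)$. In the commutative diagram
\begin{equation}\label{diagram}
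\vcenter{\xymatrix{
X\ar[r]\ar[d]_{\alpha_X}&P/G_K\ar[r]\ar[d]^{\alpha_{P/G_K}}&\prod\Sym^{n_j}B_j\ar[d]^{\alpha_{P/W}}\\
\Alb(X)\ar@{=}[r]&M/v(G)\ar[r]&\prod\Alb(B_j)
}}
\end{equation}
the right square is Cartesian, and its horizontal maps are \'etale Galois covers with group $H/K$.
\end{proposition}

\begin{proof}
The first claim and the diagram come from Proposition \ref{albvar}. The group $W/G_K$ acts freely on $M/v(G)$, by translations. Since $\alpha_{P/G_K}$ is equivariant, the action on $P/G_K$ is free too. So both horizontal maps of the right square are torsors under $W/G_K$, and equivariance makes the square Cartesian.
\end{proof}

\begin{definition}\label{defN}
Let $Y_j^{n_j}\to S_j\to M_j$ be the Stein factorization of $s_j$. By \eqref{equivariance} the group $W_j$ acts on $S_j$. Let $N_j$ be the kernel of this action, and set $N=\prod N_j$.
\end{definition}

A product of fibrations is a fibration. Hence $S=\prod S_j$ gives the Stein factorization of $s$, and $N$ is the kernel of the action of $W$ on $S$. Since $S\to M$ is equivariant, $N\subset\ker v\subset G_K$.

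\begin{proposition}\label{degree}
The Stein factorization of $\alpha_X$ is $X\to S/G\to M/v(G)$, and
\[
\deg\alpha_X=[G_K:GN]\cdot\prod_j\deg\alpha_{\Sym^{n_j}B_j}.
\]
\end{proposition}

\begin{proof}
Let $G\subset\Gamma\subset W$. Taking $\Gamma$-invariant functions shows that $P/\Gamma\to S/\Gamma$ is a fibration, and $S/\Gamma\to M/v(\Gamma)$ is finite. So this is the Stein factorization of $\alpha_{P/\Gamma}$.

The map $S\to S/\Gamma$ has degree $[\Gamma N:N]$. Hence $S/G\to S/G_K$ has degree $[G_K:GN]$, and $\deg\alpha_X=[G_K:GN]\deg\alpha_{P/G_K}$.

Likewise $S/G_K\to S/W$ has degree $[W:G_K]$. By Proposition \ref{cartesian}, so has the map between the Albanese images of $P/G_K$ and $P/W$. Therefore $\deg\alpha_{P/G_K}=\deg\alpha_{P/W}$, which is the product in the statement.
\end{proof}

It remains to find $S_j$ and $N_j$.

\section{Sums of morphisms to an Abelian variety}\label{Sums}

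This section is independent of the previous ones, and $k=\CC$. Let $f_i\colon Y_i\to A$, $1\le i\le n$, be morphisms from smooth varieties to an Abelian variety. Set $P=\prod Y_i$ and $f(y)=\sum f_i(y_i)$, and let
\[
P\xrightarrow{\ \phi\ }S\xrightarrow{\ \nu\ }A
\]
be the Stein factorization of $f$. For an Abelian subvariety $L\subset A$ set
\[
\mu(L)=\dim L+\sum_i\dim\big(\text{image of $Y_i$ in }A/L\big).
\]

\begin{theorem}\label{sums}
We have $\dim f(P)=\min\mu$, and among the Abelian subvarieties minimizing $\mu$ there is one, $L$, contained in all the others.

Let $Y_i\to Y_i'\to A/L$ be the Stein factorization of $Y_i\to A/L$, let $\Phi_i$ be a general fibre of $Y_i\to Y'_i$, and set
\[
\Lambda=\sum_i f_{i*}H_1(\Phi_i,\ZZ)\subset H_1(L,\ZZ)\subset\Lie L.
\]
\begin{enumerate}
\item The subgroup $\Lambda$ has finite index in $H_1(L,\ZZ)$. The Abelian variety $\widetilde L=\Lie L/\Lambda$ acts on $S$, lifting the action of $L$ on $A$ by translations, and the general orbit is free.
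\item The orbits are the fibres of a fibration $\psi\colon S\to S'$, and $\psi\circ\phi$ factors through a birational morphism $\prod Y_i'\to S'$. So the preimage in $P$ of a general orbit is a product $\prod\Phi_i$.
\item The sum map $f'\colon\prod Y'_i\to A/L$ is generically finite onto its image, and
\[
\deg f=[H_1(L,\ZZ):\Lambda]\cdot\deg f'.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We define $L$ from the fibres of $\phi$, and we show in Step 4 that it is the smallest minimizer of $\mu$.

Let $S^\circ\subset S$ be a smooth dense Zariski open set over which $\phi$ is smooth and on which $\nu$ is an immersion. The fibres $F_x=\phi^{-1}(x)$, $x\in S^\circ$, are smooth, connected and homologous to one another. Let $r$ be their dimension. Let $p_i\colon P\to Y_i$ be the projections and set $e_i=f_i\circ p_i$. We write $\eta=\sum\eta^{(i)}$ for the decomposition of a covector according to $\Omega^1_P=\bigoplus p_i^*\Omega^1_{Y_i}$. Thus
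\begin{equation}\label{components}
(f^*\omega)^{(i)}=e_i^*\omega\qquad\text{for all }\omega\in H^0(\Omega^1_A)=(\Lie A)^*.
\end{equation}

\smallskip
\emph{Step 1: definition of $L$.}
Let $L_i$ be the image of the homomorphism $\Alb(F_x)\to A$ induced by $e_i$, and set $L=\sum L_i$. If $r=0$, then $L=0$ and Steps 1 and 2 are empty, so assume $r>0$. Fix a K\"ahler form $\kappa$ on $P$. For a $(1,0)$-form $\eta$ defined near $F_x$ put
\[
\|\eta\|_x^2=\int_{F_x}\sqrt{-1}\,\eta\wedge\overline\eta\wedge\kappa^{r-1}.
\]
Up to a positive factor depending only on $r$, this is the squared $L^2$ norm of the restriction of $\eta$ to $F_x$.

For $\eta=e_i^*\omega$ the integrand is a closed form on $P$. So the seminorm $\omega\mapsto\|e_i^*\omega\|_x$ on $(\Lie A)^*$ does not depend on $x$. Its null space is the annihilator of $\Lie L_i$. It follows that $L_i$ does not depend on $x$, and that for each $\xi\in\Lie L_i$ there is a constant $c_\xi$ with
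\begin{equation}\label{constantforms}
|\omega(\xi)|\le c_\xi\|e_i^*\omega\|_x\qquad\text{for all }\omega\in(\Lie A)^*\text{ and all }x\in S^\circ.
\end{equation}

Suppose that $\omega$ annihilates $d\nu(T_xS)$. Then $f^*\omega$ is zero, as a covector on $P$, at every point of $F_x$. By \eqref{components} so is $e_i^*\omega$, and then $\omega$ annihilates $\Lie L_i$. This tangent space argument, which is the one of \cite{Pr93,De95}, shows that $\Lie L\subset d\nu(T_xS)$. Hence every $\xi\in\Lie L$ lifts uniquely to a holomorphic vector field $\tilde\xi$ on $S^\circ$, and these fields commute.

\smallskip
\emph{Step 2: the vector fields extend to $S$.}
Let $u$ be a holomorphic function on an open set $U\subset S$, in the Euclidean topology. For $x\in U\cap S^\circ$ choose $\omega_x\in(\Lie A)^*$ such that $\nu^*\omega_x=du$ at $x$. Then $f^*\omega_x=d(u\circ\phi)$, as covectors on $P$, at every point of $F_x$. Taking $i$-th components, $e_i^*\omega_x=d(u\circ\phi)^{(i)}$ at these points. Since $(\tilde\xi u)(x)=\omega_x(\xi)$, inequality \eqref{constantforms} becomes
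\begin{equation}\label{estimate}
|(\tilde\xi u)(x)|\le c_\xi\,\big\|d(u\circ\phi)^{(i)}\big\|_x\qquad\text{for }\xi\in\Lie L_i,\ x\in U\cap S^\circ.
\end{equation}

The form $d(u\circ\phi)^{(i)}$ is holomorphic on all of $\phi^{-1}(U)$. As $\phi$ is proper, it is bounded over each compact subset of $U$. The volume of $F_x$ does not depend on $x$. So \eqref{estimate} shows that $\tilde\xi u$ is bounded near every point of $U$. Since $S$ is normal, $\tilde\xi u$ extends holomorphically to $U$ by Riemann's extension theorem. By linearity, $\tilde\xi$ is a derivation of $\OO_S$ for every $\xi\in\Lie L$.

The automorphisms of a compact complex space form a complex Lie group, whose Lie algebra consists of the global derivations of the structure sheaf \cite{Ka65}. So the commuting fields $\tilde\xi$ integrate to a holomorphic action of the additive group $\Lie L$ on $S$, lifting its action on $A$ by translations.

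The lattice $H_1(L,\ZZ)$ acts by automorphisms of $S$ over $A$, and these form a finite group because $\nu$ is finite. Therefore the kernel of the action is a subgroup $\Lambda'$ of finite index in $H_1(L,\ZZ)$. For now write $\widetilde L=\Lie L/\Lambda'$. All stabilizers in $\widetilde L$ lie in the finite group $H_1(L,\ZZ)/\Lambda'$, which acts faithfully. Hence the general orbit is free.

\smallskip
\emph{Step 3: the space of orbits.}
Let $\pi\colon A\to A/L$ be the projection, and let $S\xrightarrow{\psi}S'\to A/L$ be the Stein factorization of $\pi\circ\nu$. Each orbit is compact and connected, and $\nu$ maps it onto a coset of $L$. As $\nu$ is finite, a fibre of $\pi\circ\nu$ is a finite disjoint union of orbits. So the fibres of $\psi$ are the orbits.

The map $\pi\circ f$ is the fibration $P\to\prod Y_i'$ followed by $f'$. Thus $S'$ also gives the Stein factorization of $f'$, and $\psi\circ\phi$ factors through a fibration $\beta\colon\prod Y_i'\to S'$. We show that $\beta$ is birational.

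Fix an index $l$. By the definition of $L$, the map $\pi\circ e_l$ is constant on each $F_x$. So it descends to a holomorphic map $\epsilon_l\colon S^\circ\to A/L$. Let $u$ be the composition of $\epsilon_l$ with a local coordinate on $A/L$. Then $u\circ\phi$ depends only on $y_l$. Hence $d(u\circ\phi)^{(i)}$ is zero for $i\ne l$, and equals $d(u\circ\phi)$ for $i=l$. In both cases its restriction to $F_x$ is zero. By \eqref{estimate}, $\tilde\xi u=0$ for all $\xi\in\Lie L$.

The intersection of an orbit with $S^\circ$ is connected, so $\epsilon_l$ is constant on it. A general fibre $F'$ of $\psi\circ\phi$ is irreducible and meets $\phi^{-1}(S^\circ)$. Hence $\pi\circ e_l$ is constant on $F'$. Since $Y_l'\to A/L$ is finite, $F'$ maps to a point of $Y'_l$. This holds for all $l$, so the general fibre of $\beta$ is a point and $\beta$ is birational. In particular $f'$ is generically finite onto its image, and
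\[
\dim f(P)=\dim S=\dim L+\sum\dim Y_i'=\mu(L).
\]

\smallskip
\emph{Step 4: $L$ is the smallest minimizer.}
For any Abelian subvariety $L'$, with projection $\pi'\colon A\to A/L'$, we have
\[
\dim f(P)\le\dim L'+\dim\pi'f(P)\le\mu(L').
\]
So $L$ minimizes $\mu$. If $L'$ does too, then the addition map $\prod\pi'f_i(Y_i)\to\pi'f(P)$ is generically finite. For general $x$, the map $(\pi'e_1,\dots,\pi'e_n)$ sends $F_x$ into a finite fibre of this addition map, so it is constant on $F_x$. Thus $L_i\subset L'$ for all $i$, that is, $L\subset L'$.

\smallskip
\emph{Step 5: the lattice and the degree.}
A general orbit $O$ is free, so $\nu_*H_1(O,\ZZ)=\Lambda'$. By Step 3, $\phi^{-1}(O)=\prod\Phi_i$. The map $\prod\Phi_i\to O$ is proper and surjective with connected fibres, hence surjective on fundamental groups. Therefore
\[
\Lambda'=f_*H_1\Big(\prod\Phi_i,\ZZ\Big)=\sum f_{i*}H_1(\Phi_i,\ZZ)=\Lambda.
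\]
Finally, let $z\in f(P)$ be general. The preimage of $z+L$ in $S$ consists of $\deg f'$ free orbits, and each of them contains $[H_1(L,\ZZ):\Lambda]$ points over $z$. This gives (3).
\end{proof}

\section{Albanese morphisms of mixed quotients}\label{Albanese}

We return to a mixed quotient, with $k=\CC$. Until Theorem \ref{main} we consider one orbit of factors and drop the index $j$. So $W=H\wr\SG_n$ acts on $Y^n$, the quotient $Y/H$ is $B$, and $s\colon Y^n\to M$ is the sum of $n$ copies of $a\colon Y\to M$.

We apply Theorem \ref{sums} to $s$. The isogeny $M\to\Alb(B)$ identifies the Abelian subvarieties of these two varieties. Under this identification
\[
\mu(L)=\dim L+n\,d(L),
\]
where $d(L)$ is the dimension of the image of $B$ in $\Alb(B)/L$.

Let $L\subset M$ be the smallest minimizer. Let $Y\to Y'\to M/L$ be the Stein factorization, and let $\Phi$ be a general fibre of $Y\to Y'$. Then $\Lambda=a_*H_1(\Phi,\ZZ)$ and $\widetilde L=\Lie L/\Lambda$. The group $H$ acts on $Y'$, and we let $H'$ be the kernel of this action.

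We lift $t|_{H'}$ to $\widetilde L$ as follows. Let $Y^\circ$ be the preimage of a smooth dense open subset of $Y'$ over which $Y\to Y'$ is smooth. For $h\in H'$ and $y\in Y^\circ$, choose a path $\gamma$ from $y$ to $hy$ inside the fibre through $y$. The path $a\circ\gamma$ lies in a coset of $L$, so its displacement $\int_\gamma da$ belongs to $\Lie L$. Its class
\[
\theta(h)=\int_\gamma da\ \bmod\Lambda\ \in\widetilde L
\]
does not depend on $\gamma$. It depends continuously on $y$ and lies in the finite fibre of $\widetilde L\to L$ over $t(h)$. Since $Y^\circ$ is connected, it does not depend on $y$ either. Concatenating paths shows that $\theta\colon H'\to\widetilde L$ is a homomorphism.

\begin{proposition}\label{kernel}
If $L=M$, then $s$ is a fibration onto $M$, $N=\ker v$ and $\deg\alpha_{\Sym^nB}=1$.

If $L\ne M$, then
\[
N=\Big\{(h_1,\dots,h_n;1)\ \Big|\ h_i\in H',\ \sum\theta(h_i)=0\Big\}.
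\]
In this case, writing $s'\colon (Y')^n\to M/L$ for the sum map, which is generically finite onto its image,
\[
\deg\alpha_{\Sym^nB}=\frac{[H_1(L,\ZZ):\Lambda]\cdot\deg s'}{[\ker v:N]}.
\]
\end{proposition}

\begin{proof}
Let $Y^n\xrightarrow{\phi}S\xrightarrow{\nu}M$ be the Stein factorization of $s$.

If $L=M$, then $Y'$ is a point and $\Phi=Y$. The kernel of $\Alb(Y)\to M$ is connected, so $\Lambda=H_1(M,\ZZ)$. By Theorem \ref{sums}, the finite map $\nu$ is surjective of degree $1$, hence an isomorphism. The three claims follow from \eqref{equivariance} and from $S/W=\Alb(B)$.

Assume $L\neq M$. The image $a(Y)$ lies in no coset of $L$, so $\dim Y'>0$. An element of $N$ preserves every fibre of $\phi$. By Theorem \ref{sums}(2), a general fibre of $Y^n\to(Y')^n$ is a union of fibres of $\phi$. So $N$ acts trivially on $(Y')^n$, and since $\dim Y'>0$ this forces $N\subset(H')^n$.

Now let $w=(h_1,\dots,h_n;1)\in(H')^n$ and let $y\in Y^n$ be general. Join $y_i$ to $h_iy_i$ by a path $\gamma_i$ in a fibre of $Y\to Y'$, and set $\gamma=(\gamma_1,\dots,\gamma_n)$. Then $\phi\circ\gamma$ is a path in the free $\widetilde L$-orbit of $\phi(y)$. This orbit is an unramified cover of a coset of $L$, and $\phi\circ\gamma$ lifts the path $s\circ\gamma$, whose displacement is $\sum\int_{\gamma_i}da$. By uniqueness of lifts,
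\[
\phi(wy)=\Big(\sum\theta(h_i)\Big)\cdot\phi(y).
\]
Hence $w\in N$ if and only if $\sum\theta(h_i)=0$.

Finally, $S\to S/W$ has degree $[W:N]$, while $s(Y^n)$ maps onto its image in $\Alb(B)$ with degree $|t(H)|=[W:\ker v]$. So $\deg s=[\ker v:N]\deg\alpha_{\Sym^nB}$, and Theorem \ref{sums}(3) gives the last formula.
\end{proof}

We can now state the main theorem in full.

\begin{theorem}\label{main}
Let $X=\big(\prod Y_j^{n_j}\big)/G$ be a complex mixed quotient, and let $K$ and $G_K$ be as in Definition \ref{defK}. Let $L_j\subset M_j$ be the smallest minimizer of $\dim L+n_jd_j(L)$, and let $Y'_j$ and $\theta_j\colon H'_j\to\widetilde L_j$ be as above.
\begin{enumerate}
\item $\Alb(X)=M/v(G)$ is isogenous to $\prod\Alb(B_j)$ with kernel $H/K$. The Albanese morphism factors as in \eqref{diagram}, and the right square there is Cartesian.
\item $\dim\alpha_X(X)=\sum_j\big(\dim L_j+n_jd_j(L_j)\big)$.
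\item The Stein factorization of $\alpha_X$ is $X\to S/G\to\Alb(X)$, where $S$ carries a generically free action of $\prod\widetilde L_j$ with space of orbits birational to $\prod(Y_j')^{n_j}$.
\item $\deg\alpha_X=[G_K:GN]\cdot\prod_j\deg\alpha_{\Sym^{n_j}B_j}$, where $N=\prod N_j$ and
\[
N_j=\begin{cases}
\big\{(h_1,\dots,h_{n_j};\sigma)\in W_j\ \big|\ \sum_i t_j(h_i)=0\big\}&\text{if }L_j=M_j,\\[3pt]
\big\{(h_1,\dots,h_{n_j})\in(H_j')^{n_j}\ \big|\ \sum_i\theta_j(h_i)=0\big\}&\text{if }L_j\ne M_j.
\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition \ref{cartesian}. Parts (2) and (3) follow from Proposition \ref{degree} and from Theorem \ref{sums} applied to each $s_j$, since $S=\prod S_j$. Part (4) combines Propositions \ref{degree} and \ref{kernel}.
\end{proof}

\section{Products of curves}\label{Curves}

For curves we can compute $\ker t_j$ and $N_j$ directly, so in this section $k$ has arbitrary characteristic and wild actions are allowed. In the two lemmas we again consider one orbit: $Y=C$ is a curve and $B=C/H$ has genus $q$.

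We use two classical facts. A connected \'etale cover of an Abelian variety is an isogeny, after a choice of origin (Serre--Lang, \cite[\S18]{Mu70}). The connected \'etale covers of $J(B)$ pull back to connected covers of $B$, and every connected abelian \'etale cover of $B$ arises in this way \cite[Proposition 9.1]{MiJV}.

\begin{lemma}\label{kert}
The kernel of $t\colon H\to M$ is the subgroup $K^0$ generated by $[H,H]$ and by the elements having a fixed point on $C$.
\end{lemma}

\begin{proof}
The identity $a(hy)=a(y)+t(h)$ gives $K^0\subset\ker t$.

Conversely, $H/K^0$ is abelian and acts freely on $C/K^0$. So $C/K^0\to B$ is the pull back of an \'etale isogeny $A\to J(B)$; for $q=0$ it is trivial. We get a morphism $b\colon C\to A$ with $b(hy)=b(y)+\chi(h)$, where $\chi\colon H\to A$ has kernel $K^0$. The homomorphism $\lambda\colon J(C)\to A$ induced by $b$ satisfies $\lambda\circ h_*=\lambda$ for all $h$, so it factors through $M$. Hence $\chi$ factors through $t$, and $\ker t\subset K^0$.
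\end{proof}

\begin{lemma}\label{curvesum}
If $n\le q$, then $s\colon C^n\to M$ is generically finite onto its image and $N=\{1\}$. If $n>q$, then $s$ is a fibration onto $M$ and $N=\ker v$. In both cases $\deg\alpha_{\Sym^nB}=1$.
\end{lemma}

\begin{proof}
Let $C^n\xrightarrow{\phi}S\xrightarrow{\nu}M$ be the Stein factorization. The composition of $s$ with the \'etale isogeny $M\to J(B)$ is $C^n\to\Sym^nB\to J(B)$. For $n\le q$ the last map is birational onto its image \cite[Theorem 5.1]{MiJV}. Then $\phi$ is birational, and the claims follow.

Let $n>q$. It is enough to show that $\nu$ is an isomorphism, and we may assume $q>0$. Write $s^{(l)}\colon C^l\to M$ for the sum of $l$ copies of $a$. By the previous paragraph $s^{(q)}$ is surjective and generically \'etale, so it is finite and \'etale over the complement of a closed set $Z\subsetneq M$.

For each $z\in C^{n-q}$, the restriction of $s$ to $C^q\times\{z\}$ is $s^{(q)}+s^{(n-q)}(z)$. It factors through a surjection onto the normal variety $S$. A normal intermediate cover of an \'etale cover is \'etale, so $\nu$ is \'etale over the complement of $Z+s^{(n-q)}(z)$.

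Suppose that $\nu$ is not \'etale. By the purity theorem \cite[Exp.~X, 3.1]{SGA1}, its branch locus contains a prime divisor $D$. Then $D-s^{(n-q)}(C^{n-q})$ is irreducible and contained in $Z$, so it equals each of the divisors $D-s^{(n-q)}(z)$. Thus $D$ is invariant under all the differences $a(y)-a(y')$. These generate the group $M$, a contradiction.

So $\nu$ is an \'etale isogeny. Up to translation, $\phi$ is then induced by a surjective homomorphism $J(C)^n\to S$, which maps the kernel of $J(C)^n\to M$ onto $\ker\nu$. The former kernel is isomorphic to $J(C)^{n-1}\times\ker(J(C)\to M)$, hence connected. Therefore $\ker\nu=0$.
\end{proof}

\begin{theorem}\label{curves}
Let $X=\big(\prod C_j^{n_j}\big)/G$ be a mixed quotient of a product of curves over an algebraically closed field, and let $q_j$ be the genus of $B_j=C_j/H_j$. Let $K_j^0\subset H_j$ be generated by the commutators and by the elements with a fixed point on $C_j$.
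\begin{enumerate}
\item The group $K$ is generated by $\prod K^0_j$ and by the transfers of the elements of $G$. There is an \'etale isogeny $\Alb(X)\to\prod J(B_j)$ with kernel $H/K$, and $\alpha_X$ factors as in \eqref{diagram}.
\item $\dim\alpha_X(X)=\sum_j\min\{n_j,q_j\}$.
\item $\deg\alpha_X=[G_K:GN]$, where $N_j=\{1\}$ if $n_j\le q_j$, and
\[
N_j=\{(h_1,\dots,h_{n_j};\sigma)\in W_j\mid h_1\cdots h_{n_j}\in K_j^0\}\qquad\text{if }n_j>q_j.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Proposition \ref{cartesian} and Lemma \ref{kert}. By Lemma \ref{curvesum}, $\dim S_j=\min\{n_j,q_j\}$. So parts (2) and (3) follow from Proposition \ref{degree} and the two lemmas.
\end{proof}

If $n_j\le q_j$ for all $j$, then the degree is $[G_K:G]=|W|/(|H/K|\cdot|G|)$. If $n_j>q_j$ for all $j$, then $S=M$ and $S/G=\Alb(X)$. This proves Theorem \ref{introcurves}.

\begin{remark}\label{recover}
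Let $G$ exchange the factors of $C\times C$, with $G^0$ acting faithfully on $C$. Then $H=G^0$ and $|G|=2|H|$. The elements $g\in G\setminus G^0$ generate $G$, and the transfer of such a $g$ is $g^2$. So $K$ is generated by the commutators of $G^0$, the elements with a fixed point, and these squares. It is normal in $G$, because it contains the transfer $h\cdot g^{-1}hg$ of every $h\in G^0$. Thus $K$ is the group of \cite{Pi20}, and for $q\ge2$ our formula gives the degree $2|K||H|/|G|=|K|$ found there.
\end{remark}

We now remove the assumption that $G$ permutes the curves.

\begin{proposition}\label{allgroups}
Let $X$ be the quotient of a product of curves by any finite group $G$ of automorphisms whose order is invertible in $k$. Then $X$ is a mixed quotient of $R\times E\times C_1'\times\dots\times C_n'$, by an action preserving the factors $R$ and $E$. Here $R$ is a product of projective lines, $E$ is a product of elliptic curves, the $C_i'$ are curves of genus at least $2$, and empty products are omitted.
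\end{proposition}

\begin{proof}
Write the given product as $R\times E\times Q$, where $Q=\prod C_i$ collects the curves of genus at least $2$, and set $J=\Alb(Q)$.

The Albanese image of the product is $E\times Q$, so $G$ acts on it. Morphisms from $E\times Q$ to the affine group $\Aut(R)$ are constant, so $G$ acts separately on $R$ and on $E\times Q$. Morphisms $E\to Q$ are constant, so $G$ acts on $Q$.

The action on $Q$ permutes the factors. Indeed, a morphism $Q\to C_i\subset J(C_i)$ is a sum of morphisms defined on the factors. At most one of them is nonconstant, since only finitely many translations preserve $C_i$.

We can now write
\[
g(e,x)=\big(u_g(e)+\lambda_g(\alpha_Q(x))+c_g,\ gx\big),\qquad\alpha_Q(gx)=g_*\alpha_Q(x)+b_g,
\]
with homomorphisms $u_g\colon E\to E$ and $\lambda_g\colon J\to E$ and constants $c_g$, $b_g$. The induced linear action on $E\times J$ is $(e,z)\mapsto(u_ge+\lambda_gz,\,g_*z)$. Let $\ell=|G|$. The sum of the $G$-conjugates of the projection $E\times J\to E$ is an equivariant homomorphism of the form $(e,z)\mapsto\ell e+\psi(z)$. Its equivariance means that
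\begin{equation}\label{coboundary}
\ell\lambda_g+\psi\circ g_*=u_g\circ\psi.
\end{equation}

Let $Q'=\{(x,z)\in Q\times J\mid\alpha_Q(x)=\ell z\}$. This is a product of connected \'etale covers $C_i'$ of the $C_i$. Each $g\in G$ lifts to $R\times E\times Q'$ by $z\mapsto g_*z+b$, for any $b$ with $\ell b=b_g$. All these lifts form a finite group with quotient $X$, and on $Q'$ they permute the factors. By \eqref{coboundary}, such a lift sends the new coordinate $e'=e+\psi(z)$ to
\[
u_g(e)+\ell\lambda_g(z)+c_g+\psi(g_*z)+\psi(b)=u_g(e')+c_g+\psi(b).
\]
So in this coordinate the action is mixed and preserves $E$.
\end{proof}

For the factors $R$ and $E$ we have $n_j=1$, and $a_j$ is a fibration onto $M_j$. So $S_j=M_j$, $N_j=\ker t_j$ and $\deg\alpha_{B_j}=1$. By Propositions \ref{cartesian} and \ref{degree}, the diagram \eqref{diagram} and the formula $\deg\alpha_X=[G_K:GN]$ hold for the new presentation of $X$. The Albanese dimension is $q(B_j)$ for the factor $E$, plus the sum of the $\min\{n_j,q_j\}$ over the orbits of curves.

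\section{Applications}\label{Applications}

We start with two consequences of Theorem \ref{main} for transitive actions.

\begin{corollary}\label{connected}
Let $X=Y^n/G$ be a complex mixed quotient, with $G$ transitive on the factors. Let $q$ and $d$ be the irregularity and the Albanese dimension of $B=Y/H$. If $n\ge q-d+2$, then $\alpha_X$ is surjective with connected fibres. For all $q>d\ge1$ there are examples with $n=q-d+1$ in which the general fibre is disconnected.
\end{corollary}

\begin{proof}
If $L'\neq M$, then $d(L')\ge1$ and $\dim L'+d(L')\ge d$. Hence
\[
\mu(L')\ge d+n-1>q=\mu(M).
\]
So $L=M$, and $S/G=\Alb(X)$ by Proposition \ref{kernel}.

For the examples, let $n=q-d+1\ge2$. Let $C\to C/\iota$ be a ramified double cover of a curve of genus $n$, and let $E$ be an Abelian variety of dimension $d-1$. Take $Y=C\times E$ and $G=\langle\iota\rangle\times\SG_n$, with $\iota$ acting diagonally. Then $B=C/\iota\times E$ has the required invariants. Since $\iota$ has fixed points, $t=0$ and $\Alb(X)=J(C/\iota)\times E$. The Albanese morphism is a surjection onto $(C^n/G)\times E$ followed by a generically finite map of degree $2^{n-1}$.
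\end{proof}

\begin{corollary}\label{surfaces}
In the setting of Corollary \ref{connected}, let $Y$ be a surface. Let $g$ be the largest genus of a curve onto which $B$ has a morphism, with $g=0$ if there is none. Then
\[
\dim\alpha_X(X)=\min\{2n,\ n+q-g,\ q\}.
\]
If $2n>q$ and $n>g$, then $\alpha_X$ is surjective with connected fibres.
\end{corollary}

\begin{proof}
If $d(L')=0$, then $L'=M$ and $\mu(L')=q$. If $d(L')=2$, then $\mu(L')\ge 2n$; moreover $\mu(0)\le 2n$ in any case.

If $d(L')=1$, then $B$ maps onto the normalization of its image in $\Alb(B)/L'$. This image generates $\Alb(B)/L'$, so $g\ge q-\dim L'$ and $\mu(L')\ge n+q-g$. When $g\geq 1$, equality holds for the identity component of the kernel of $\Alb(B)\to J(D)$, where $B\to D$ is a surjection onto a curve of genus $g$. When $g=0$, the term $n+q-g$ does not affect the minimum.

This proves the formula. If $2n>q$ and $n>g$, then $M$ is the only minimizer, and Proposition \ref{kernel} applies.
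\end{proof}

Taking $G=\SG_n$, the corollary applies to the Hilbert scheme of $n$ points on any smooth surface. The next example shows that $\theta$ cannot be replaced by $t$ in Theorem \ref{main}.

\begin{example}
Let $\varepsilon$ be a point of order $2$ on an elliptic curve $E$, and let $D\to D'=D/\iota$ be a ramified double cover of a curve of genus at least $2$. Let $Y$ be the quotient of $E\times D$ by the free involution $(e,x)\mapsto(e+\varepsilon,\iota x)$. Translation by $\varepsilon$ induces an involution $h$ of $Y$. Take $G=\langle(h,h)\rangle\times\SG_2$ acting on $Y^2$.

Since $h$ has fixed points, $t=0$. So $G_K=W$ has order $8$, and $M=\Alb(B)=E/\varepsilon\times J(D')$. The Albanese image has dimension $3$, while $\mu(0)=4$ and $\mu(E/\varepsilon)=3$. Hence $L=E/\varepsilon$, $Y'=D'$, $\widetilde L=E$ and $\theta(h)=\varepsilon$. Proposition \ref{kernel} gives $N=\langle(h,h)\rangle$ and $\deg\alpha_{\Sym^2B}=1$.

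Thus the general Albanese fibre of the fourfold $Y^2/G$ has $[W:G]=2$ components. Using $t$ in place of $\theta$ would give one.
\end{example}

We end with products of curves. The first part of the next statement identifies the analogues in higher dimension of the dihedral surfaces of \cite{Pi20}. The second part applies to varieties isogenous to a product.

\begin{corollary}
Let $X$ be as in Theorem \ref{curves}.
\begin{enumerate}
\item The morphism $\alpha_X$ is birational onto its image if and only if $q_j\ge n_j$ for all $j$ and $G=G_K$. In that case $X$ is an abelian \'etale cover of $\prod\Sym^{n_j}B_j$, and in particular it is smooth.
\item If $G$ acts freely and $X$ has maximal Albanese dimension, then $\deg\alpha_X$ is divisible by $\prod n_j!$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{curves}, $X$ has maximal Albanese dimension exactly when $q_j\ge n_j$ for all $j$, and then $\deg\alpha_X=[G_K:G]$. Together with Proposition \ref{cartesian} this gives (1).

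For (2), the group $\prod\SG_{n_j}$ is contained in $\ker v\subset G_K$ and has a fixed point on $P$. So it meets every conjugate of $G$ trivially, and therefore it acts freely on the set of cosets $G_K/G$.
\end{proof}

\end{document}
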